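\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bsig}{\underline{\boldsymbol{\sigma}}}
\newcommand{\brho}{\underline{\boldsymbol{\rho}}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}

\title{A sharp degree barrier for high order unfitted methods\\ that transfer the boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

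\begin{document}
\maketitle

\begin{abstract}
Unfitted methods based on transferring paths or shifted boundaries are analyzed under the hypothesis that the ratio $R$ between the boundary gap and the meshsize is small. Immersed meshes only guarantee that $R$ is bounded. We prove that the hypothesis cannot be removed, and we find its exact dependence on the polynomial degree $k$. The hybridizable discontinuous Galerkin (HDG) scheme for diffusion is wellposed on shape-regular meshes when $R\le c\,k^{-2}$. On the unit square with a uniform Cartesian grid, it is singular for some $R\le C k^{-2}$, for every large $k$, every stabilization parameter and every number of cells. It then fails to converge even for an entire solution. The singularity carries over to linear elasticity in a periodic prism, for all Lam\'e parameters. The method of Bramble, Dupont and Thom\'ee and the shifted boundary method, with or without penalty, also become singular. For the heat equation, the HDG scheme of high degree is unstable on every planar $\mathcal C^1$ domain.
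\end{abstract}

\section{Introduction}\label{sec:intro}

We study unfitted discretizations of the isotropic linear elasticity problem
\begin{equation}\label{elas}
\mathcal A\bsig-\nabla\bu+\brho=0,\quad -\nabla\cdot\bsig=\boldsymbol f\quad\text{in }\Omega,\qquad \bu=\boldsymbol g\quad\text{on }\Gamma:=\partial\Omega,
\end{equation}
and of its antiplane reduction, the diffusion problem
\begin{equation}\label{diff}
\bq-\nabla u=0,\quad -\nabla\cdot\bq=f\quad\text{in }\Omega,\qquad u=g\quad\text{on }\Gamma .
\end{equation}
Here $\bsig$ is the symmetric stress, $\brho$ is the skew-symmetric rotation, and $\mathcal A^{-1}\underline{\boldsymbol\xi}=2\mu\underline{\boldsymbol\xi}+\lambda\operatorname{tr}(\underline{\boldsymbol\xi})\underline{\boldsymbol I}$.

The transferring technique of Cockburn and Solano \cite{CS} solves these problems in a polyhedral subdomain $\Omega_h$. Each point $\bx$ of $\Gamma_h:=\partial\Omega_h$ is joined to a point $\bar\bx\in\Gamma$ by a segment of length $l$ and direction $\bt$. The Dirichlet value at $\bx$ is obtained from
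\[
u(\bx)=g(\bar\bx)-\int_0^{l}\bq(\bx+s\bt)\cdot\bt\,ds,
\]
with $\bq$ replaced by the extrapolated discrete gradient. Cockburn, Qiu and Solano \cite{CQS} analyzed the technique for \eqref{diff}, and C\'ardenas and Solano \cite{CaSo} extended the analysis to \eqref{elas}. Two close relatives impose the extrapolated condition by Nitsche's method. They are the boundary value correction of Bramble, Dupont and Thom\'ee \cite{BDT} and the shifted boundary method (SBM) \cite{MS,ACS,CLS}.

All these analyses need the ratio $R=l/h$ to be small, as in Assumptions (C.1)--(C.4) of \cite{CaSo}. A condition of this type is still present in recent work such as \cite{BMP}. In the intended use of the methods, however, $\Omega_h$ is the union of the background cells contained in $\Omega$. Then $R$ is of order one and does not decrease under refinement. The authors of \cite{CaSo} point out that they have no control on $R$ in this situation. Their computations are irregular on some meshes but suggest optimal rates. One is left with the question of whether the smallness of $R$ is needed by the methods or only by the proofs.

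There is numerical evidence on both sides. The experiments in \cite{CS,CoSol2} show optimal convergence for gaps of order $h$, and the scale $h/(k+1)^2$ appears in those of \cite{CoSol2}. Spectral element versions of the SBM are tested in \cite{VER}. For hyperbolic equations, computed spectra and instabilities of shifted boundary corrections are studied in \cite{Ci1,Ci2}. We know of no earlier proof that any of these elliptic schemes can be singular on a uniform immersed mesh.

We show that the methods do need the hypothesis. The failure occurs in a very simple setting: a square, a uniform grid, flat gaps and paths normal to the faces. For the HDG scheme, the first singular gap is of exact order $h/k^2$ (Theorems \ref{th:suff} and \ref{th:main}). We obtain singular schemes also for elasticity (Corollary \ref{cor:elas}) and for three Nitsche-type methods (Theorem \ref{th:sbm}). On smooth domains, the same mechanism makes the discretization of the heat equation unstable (Theorem \ref{th:smooth}).

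To explain the mechanism, consider the function $e^{\kappa x}$ on $x<0$. Transfer across a gap $R$ multiplies its boundary value by $e^{\kappa R}$, which never vanishes. The discrete multiplier reproduces $e^{\kappa R}$ while $\kappa$ is resolved, but it cannot grow faster than a polynomial of degree $k$ does outside an interval. When $k^2R$ is large, an analytic function can have both properties only if it has zeros near the positive axis. These zeros give eigenvalues in the left half-plane. As the gap opens, a conjugate pair of eigenvalues must therefore cross the imaginary axis. At a corner the two coordinate directions add their eigenvalues, and the sum of that pair is zero.

The argument for the zeros goes back to Jentzsch and Szeg\H{o} \cite{Je,Sz1}, who applied it to sections of power series. The use of a boundary determinant comes from normal mode analysis \cite{GKS}, and the separation of variables is that of \cite{LRT}.

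The results have three limitations. The counterexamples use tensor-product elements, so they do not cover the simplicial spaces of \cite{CaSo}. The degree from which they apply comes from a compactness argument, and we claim nothing about the degrees $k\le3$ tested in \cite{CaSo}. Finally, the stationary counterexamples need a corner. On smooth domains we prove only the parabolic result.

Section \ref{sec:method} describes the schemes, and Section \ref{sec:well} gives the sufficient condition. The negative results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. Section \ref{sec:ex} works out an example with an explicit degree.

\section{The method}\label{sec:method}

\subsection{Computational domain and transferring paths}\label{sec:dom}

Let $\Th$ be a conforming shape-regular mesh of $\Omega_h\subset\Omega\subset\mathbb R^n$, made of simplices or of cubes. The size $h_K$ of an element is its diameter for a simplex and its side for a cube. For $\bx$ on a boundary face of $K$, the transferring path is the segment from $\bx$ to $\bar\bx=\bx+l(\bx)\bt(\bx)\in\Gamma$, where $|\bt|=1$. Polynomials on $K$ are evaluated along this path by extrapolation. We set $R:=\sup l(\bx)/h_K$.

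The counterexamples use the following configuration.

\medskip\noindent\underline{Configuration S}. Let $\Omega=(0,1)^2$ and
\[
h=\frac1{N+R},\qquad N\ge2\ \text{an integer},\qquad 0\le R<1 .
\]
The mesh consists of all cells of the grid $h\mathbb Z^2$ that lie in $\overline\Omega$, so $\Omega_h=(0,Nh)^2$. The paths are normal to the faces. Their length is $Rh$ on the top and right sides and zero on the other two.
\medskip

Every $h\le1/2$ is of this form, and $R$ is the fractional part of $1/h$.

\subsection{Additional notation}

We write $(\cdot,\cdot)_{\Th}$ and $\langle\cdot,\cdot\rangle_{\partial\Th}$ for sums of $L^2$ products over the elements and over their boundaries. These products are extended bilinearly to complex functions. The local polynomial space of degree $k\ge1$ is $P_k$ on simplices and the tensor-product space $Q_k$ on cubes, and likewise on faces. The notation $a\lesssim b$ means $a\le Cb$. Unless stated otherwise, $C$ is independent of $k$, $h$, $N$, $R$ and the HDG stabilization parameter.

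\subsection{The HDG method}

Let $\tau>0$. The scheme for \eqref{diff} seeks $\bq_h$ and $u_h$ of degree $k$ on each element, and $\hat u_h$ of degree $k$ on each face, such that
\begin{subequations}\label{hdg}
\begin{align}
(\bq_h,\br)_{\Th}+(u_h,\nabla\cdot\br)_{\Th}-\langle\hat u_h,\br\cdot\bn\rangle_{\partial\Th}&=0,\label{hdga}\\
(\bq_h,\nabla w)_{\Th}-\langle\hat\bq_h\cdot\bn,w\rangle_{\partial\Th}&=(f,w)_{\Th},\label{hdgb}\\
\langle\hat\bq_h\cdot\bn,\eta\rangle_{\partial\Th\setminus\Gamma_h}&=0,\label{hdgc}\\
\Big\langle\hat u_h+\int_0^{l}\bq_h(\bx+s\bt)\cdot\bt\,ds,\eta\Big\rangle_{\Gamma_h}&=\langle g(\bar\bx),\eta\rangle_{\Gamma_h}\label{hdgd}
\end{align}
\end{subequations}
for all $(\br,w,\eta)$ in the same spaces. The numerical flux is $\hat\bq_h\cdot\bn:=\bq_h\cdot\bn-\tau(u_h-\hat u_h)$.

For \eqref{elas} we take the equations of \cite{CaSo} on hexahedra, with all components in $Q_k$. Let $\underline{\boldsymbol G}_h$ be the discrete gradient of $(\bu_h,\hat\bu_h)$, defined row by row as in \eqref{hdga}. The scheme reads
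\begin{subequations}\label{hdge}
\begin{gather}
\mathcal A\bsig_h+\brho_h=\underline{\boldsymbol G}_h,\qquad \bsig_h\ \text{symmetric},\qquad \brho_h\ \text{skew-symmetric},\\
(\bsig_h,\nabla\bw)_{\Th}-\langle\hat\bsig_h\bn,\bw\rangle_{\partial\Th}=(\boldsymbol f,\bw)_{\Th},\qquad
\langle\hat\bsig_h\bn,\boldsymbol\eta\rangle_{\partial\Th\setminus\Gamma_h}=0,\\
\Big\langle\hat\bu_h+\int_0^{l}(\mathcal A\bsig_h+\brho_h)(\bx+s\bt)\bt\,ds,\boldsymbol\eta\Big\rangle_{\Gamma_h}=\langle\boldsymbol g(\bar\bx),\boldsymbol\eta\rangle_{\Gamma_h},
\end{gather}
\end{subequations}
where $\hat\bsig_h\bn:=\bsig_h\bn-\tau(\bu_h-\hat\bu_h)$. It is uniquely solvable when $l=0$. Indeed, for zero data the energy identity gives $\bsig_h=0$ and $\bu_h=\hat\bu_h$, so $\bu_h$ is a rigid motion that vanishes on $\Gamma_h$.

\subsection{Nitsche-type methods}

In Configuration S, put $Sv(\bx):=v(\bar\bx)$. For $v\in Q_k$ this equals the Taylor expansion of order $k$ along the path. The methods seek a continuous piecewise $Q_k$ function $u_h$ such that, for all such $v$,
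\begin{equation}\label{nit}
(\nabla u_h,\nabla v)_{\Omega_h}-\langle\partial_{\bn}u_h,v\rangle_{\Gamma_h}
+\langle Su_h-g(\bar\bx),\,\vartheta\,\partial_{\bn}v+\gamma h^{-1}\widetilde Sv\rangle_{\Gamma_h}=(f,v)_{\Omega_h}.
\end{equation}
We fix $\gamma_0\ge8$, on which constants may depend, and consider three choices.
\begin{itemize}
\item[(N1)] Bramble--Dupont--Thom\'ee \cite{BDT}: $\vartheta=-1$, $\gamma=\gamma_0k^2$, $\widetilde Sv=v$.
\item[(N2)] Penalty-free SBM \cite{CLS}: $\vartheta=1$, $\gamma=0$.
\item[(N3)] High order SBM \cite{ACS}: $\vartheta=-1$, $\gamma=\gamma_0k^2$, $\widetilde S=S$.
\end{itemize}

\section{Wellposedness}\label{sec:well}

The next result is the usual energy argument \cite{CQS} with the dependence on $k$ made explicit. It makes no assumption on the direction of the paths.

\begin{theorem}\label{th:suff}
There is $c_*>0$, depending only on $n$ and the shape regularity, with the following property. If $k^2R\le c_*$ and $\tau h_K\le k^2$ for all $K$, then \eqref{hdg} has a unique solution.
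\end{theorem}

\begin{proof}
Let $e$ be a boundary face of $K$ and let $p$ have degree $k$. We use the standard inverse inequalities (see \cite{Sch})
\begin{equation}\label{inv}
\|\partial_ip\|_K\le Ck^2h_K^{-1}\|p\|_K,\qquad \|p\|_e\le Ckh_K^{-1/2}\|p\|_K .
\end{equation}
Applying them to each term of the Taylor expansion of $p$ about $\bx\in e$ gives
\[
\Big\|\sup_{|\boldsymbol y|\le Rh_K}|p(\cdot+\boldsymbol y)|\,\Big\|_e\le Ckh_K^{-1/2}e^{Ck^2R}\|p\|_K .
\]
Hence the line integral in \eqref{hdgd} has $L^2(e)$-norm at most $CkRh_K^{1/2}e^{Ck^2R}\|\bq_h\|_K$. Moreover, since $\tau h_K\le k^2$,
\[
\|\hat\bq_h\cdot\bn\|_e\le Ckh_K^{-1/2}\big(\|\bq_h\|_K+\tau^{1/2}\|u_h-\hat u_h\|_e\big).
\]
Let $f=0$ and $g=0$. Testing \eqref{hdg} with the solution, we obtain
\[
\mathcal E:=\|\bq_h\|_{\Omega_h}^2+\tau\|u_h-\hat u_h\|_{\partial\Th}^2
=-\Big\langle\int_0^l\bq_h\cdot\bt\,ds,\hat\bq_h\cdot\bn\Big\rangle_{\Gamma_h}\le Ck^2R\,e^{Ck^2R}\,\mathcal E .
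\]
For $c_*$ small this forces $\mathcal E=0$. Then $u_h$ is continuous, has zero gradient and vanishes on $\Gamma_h$, so it is zero. Since the system is square, the proof is complete.
\end{proof}

\section{Loss of wellposedness}\label{sec:main}

In Configuration S, the unknowns $\bq_h$ and $\hat u_h$ can always be eliminated (Lemma \ref{lem:tensor}). For $g=0$, the scheme \eqref{hdg} then becomes $\mathbb A_hu_h=\Pi_hf$, where $\Pi_h$ is the $L^2$-projection.

\begin{theorem}\label{th:main}
There are absolute constants $C_*,c>0$ such that the following holds in Configuration S, for every $k$ with $k^2>C_*$ and every $\tau>0$.
\begin{itemize}
\item[(i)] For every $N\ge2$ there is $R_N\in(0,C_*k^{-2})$ such that \eqref{hdg} is singular for $h=h_N:=1/(N+R_N)$.
\item[(ii)] For every $N\ge2$ and every $R\in[C_*k^{-2},1)$, the operator $\mathbb A_h$ has a real eigenvalue below $-c\,k^2/(Rh^2)$.
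\item[(iii)] Problem \eqref{diff} with $g=0$ has, for a suitable $f$, an entire solution $u$ with the following property. For every $N\ge2$, the scheme has no solution at $h=h_N$, and $\|u-u_h\|_{\Omega_h}\to\infty$ as $h\to h_N$.
\end{itemize}
\end{theorem}

For $\tau\le2k^2$, Theorems \ref{th:suff} and \ref{th:main} place the smallest singular ratio between $c_*k^{-2}$ and $C_*k^{-2}$, uniformly in $N$. Part (ii) shows that the defect is not confined to isolated meshsizes: beyond the threshold, the discrete Laplacian is never positive.

\begin{corollary}\label{cor:elas}
Let $\Omega=(0,1)^2\times(\mathbb R/\mathbb Z)$. Mesh it by the product of Configuration S with any partition of the periodic direction. Let $k^2>C_*$, $\tau,\mu>0$ and $\lambda\ge0$. Then for every $N\ge2$ the elasticity scheme \eqref{hdge} is singular for some $R\in(0,C_*k^{-2})$, which does not depend on $\lambda$.
\end{corollary}

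\begin{theorem}\label{th:sbm}
Consider Configuration S.
\begin{itemize}
\item[(i)] For {\rm(N1)} and {\rm(N2)} there is $C_*>0$ such that, if $k^2>C_*$ and $N\ge2$, then \eqref{nit} is singular for some $R\in(0,C_*k^{-2})$.
\item[(ii)] For {\rm(N3)} and every $R_0\in(0,1)$ there is $k_0$ such that, if $k\ge k_0$ and $N\ge2$, then \eqref{nit} is singular for some $R\in(0,R_0)$.
\end{itemize}
\end{theorem}

We now let $\Omega\subset\mathbb R^2$ be any bounded $\mathcal C^1$ domain. The mesh consists of the cells of $h\mathbb Z^2$ contained in $\overline\Omega$, and $\bar\bx$ is a point of $\Gamma$ closest to $\bx$. The semidiscrete heat equation is \eqref{hdg} with $f$ replaced by $f-\partial_tu_h$. We regard the boundary datum as a function $g$ on $\Gamma_h$. Given $T>0$, let $C_h\in[0,\infty]$ be the least constant such that every semidiscrete solution satisfies
\begin{equation}\label{stab}
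\|u_h(T)\|_{\Omega_h}\le C_h\Big(\|u_h(0)\|_{\Omega_h}+\int_0^T\big(\|f\|_{\Omega_h}+h^{-3/2}\|g\|_{\Gamma_h}\big)\,dt\Big).
\end{equation}
This is a weak notion of stability, since it allows the full inverse-inequality weight on $g$.

\begin{theorem}\label{th:smooth}
Let $k\ge3$ with $k^2\ge2C_*$, where $C_*$ is as in Theorem \ref{th:main}, and let $\tau>0$. Then $C_h\to\infty$ as $h\to0$.
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}

We first reduce the schemes to one dimension, where eigenvalues are detected by a scalar function. We estimate that function by an energy argument, and then show that the estimates force it to vanish.

\subsection{Reduction to one dimension}

We rescale by $h$ and translate. The computational interval becomes $(-N,0)$, divided into unit cells, and the true boundary points are $-N$ and $R$. The last cell is $I:=(-1,0)$, and the stabilization parameter is $\alpha:=\tau h$. We write $[v]:=v(0)-v(-N)$, and $n=\pm1$ for outward normals.

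Let $L_j(x):=P_j(1+2x)$ be the Legendre polynomials of $I$. The polynomials
\[
\delta_+:=\sum_{j=0}^k(2j+1)L_j,\qquad \delta_-:=\sum_{j=0}^k(-1)^j(2j+1)L_j
\]
represent, in $L^2(I)$, evaluation at $0$ and at $-1$ on polynomials of degree $k$. Both have norm $k+1$. An HDG function is a piecewise polynomial $\varphi$ together with nodal values $\hat\varphi$. On each cell, let $j_\pm(\varphi)$ be the values of $\hat\varphi-\varphi$ at the two ends. With $\delta_\pm$ translated to that cell, the discrete gradient given by \eqref{hdga} is
\begin{equation}\label{G}
G\varphi=\varphi'+j_+\delta_+-j_-\delta_- .
\end{equation}
A continuous piecewise polynomial is regarded as an HDG function with $\hat\varphi=\varphi$, so that $G\varphi=\varphi'$.

For $z\in\mathbb C$, the fitted forms of the HDG and Nitsche methods are, respectively,
\begin{align*}
b_z(u,\varphi)&:=(Gu,G\varphi)+z(u,\varphi)+\alpha\sum_{\text{cells}}\sum_\pm j_\pm(u)j_\pm(\varphi),\\
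b_z(u,\varphi)&:=(u',\varphi')+z(u,\varphi)-[u'\varphi]+\sum_{x\in\{-N,0\}}u\,(\vartheta n\varphi'+\gamma\varphi)(x).
\end{align*}
HDG test functions satisfy $\hat\varphi(-N)=\hat\varphi(0)=0$. Nitsche test functions are all the continuous ones. For the Nitsche methods, put
\[
\ell(\varphi):=\vartheta\varphi'(0)+\gamma\varphi(0),\qquad d(\varphi):=\varphi(R)-\varphi(0).
\]
The unfitted one-dimensional form is then
\begin{equation}\label{B}
b_z(u,\varphi)+d(u)\ell(\varphi)\ \ \text{for (N1), (N2)},\qquad
b_z(u,\varphi)+d(u)\ell(\varphi)+\gamma u(R)d(\varphi)\ \ \text{for (N3)}.
\end{equation}
For the HDG method the unfitted boundary conditions are $\hat u(-N)=0$ and $\hat u(0)+\int_0^RGu=0$.

We have $|\varphi'|\le k\|\varphi'\|$ at the ends of a cell. Hence for (N1) and (N3),
\[
b_0(\varphi,\bar\varphi)\ge\tfrac12\|\varphi'\|^2+\tfrac\gamma2\big(|\varphi(0)|^2+|\varphi(-N)|^2\big).
\]
For (N2), the boundary terms of $b_0(\varphi,\bar\varphi)$ are purely imaginary. So in all cases, if $z=\kappa^2$ and $|\arg\kappa|<\pi/8$,
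\begin{equation}\label{coer}
\Re b_z(\varphi,\bar\varphi)\ge\tfrac12\tn{\varphi}^2,\qquad \tn{\varphi}^2:=\|G\varphi\|^2+|\kappa|^2\|\varphi\|^2 .
\end{equation}

\begin{lemma}\label{lem:tensor}
Each one-dimensional unfitted scheme defines a real operator $A(R)$ acting on $u$, which depends continuously on $R\ge0$ and, for HDG, on $\alpha>0$. In Configuration S with $g=0$, the two-dimensional scheme is equivalent to
\[
\mathbb A_hu_h=\Pi_hf,\qquad \mathbb A_h=h^{-2}\big(A(R)\otimes\mathrm{Id}+\mathrm{Id}\otimes A(R)\big).
\]
If $A(R_1)$ has an eigenvalue with negative real part for some $R_1<1$, then $\mathbb A_h$ is singular for some $R\in(0,R_1)$ and the same $N$.
\end{lemma}

\begin{proof}
{\bf Step 1 (definition of $A$):} For the Nitsche methods, $A(R)$ represents \eqref{B} with $z=0$ in the $L^2$ product. For the HDG method we must solve for $\hat u$ in terms of $u$. By \eqref{G}, the flux continuity equation at an interior node has diagonal coefficient $2(k+1)^2+2\alpha$. Its off-diagonal coefficients, at most two, have modulus $k+1$. In the boundary equation at $0$, the coefficient of $\hat u(0)$ is $1+\int_0^R\delta_+$ and that of $\hat u(-1)$ is $-\int_0^R\delta_-$. Since $|\delta_-|\le\delta_+$ on $[0,\infty)$, the system is strictly diagonally dominant. Thus $\hat u$ is determined by $u$, and the element equations define $A(R)u$.

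{\bf Step 2 (separation of variables):} The first component of \eqref{hdga}, together with \eqref{hdgc} and \eqref{hdgd} on the vertical faces, involves only $u_h$, the first component of $\bq_h$, and $\hat u_h$ on vertical faces. These are the one-dimensional equations in $x_1$, tensorized with the identity in $x_2$. The same holds with the variables exchanged, and the left side of \eqref{hdgb} is the sum of the two contributions. The form in \eqref{nit} splits in the same way.

{\bf Step 3 (crossing):} The eigenvalues of $A(0)$ have positive real part. For HDG, (N1) and (N3), this holds because $b_0$ is symmetric and positive definite. For (N2) the real parts are nonnegative, and a purely imaginary eigenvalue $\zeta$ would have the eigenfunction $1$. This would give $[\varphi']=\zeta(1,\varphi)$ for all $\varphi$. Taking $\varphi=1$ yields $\zeta=0$, and $[\varphi']=0$ for all $\varphi$ is false.

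The least real part of the eigenvalues is continuous in $R$, with $\alpha=\tau/(N+R)$ in the HDG case. So for some $R\in(0,R_1)$, the operator $A(R)$ has a purely imaginary eigenvalue $\zeta$. Since $A(R)$ is real, $\bar\zeta$ is also an eigenvalue. Hence $h^{-2}(\zeta+\bar\zeta)=0$ is an eigenvalue of $\mathbb A_h$.
\end{proof}

Let $u_z$ be the fitted solution with boundary data $0$ at $-N$ and $1$ at $0$. For HDG, this means $\hat u_z(-N)=0$, $\hat u_z(0)=1$ and $b_z(u_z,\varphi)=0$ for all test functions. For the Nitsche methods it means $b_z(u_z,\varphi)=\ell(\varphi)$. By \eqref{coer}, $u_z$ exists and is holomorphic for $|\arg z|<\pi/4$. We define
\begin{equation}\label{F}
F(z):=1+\int_0^RGu_z\,dx .
\end{equation}
For HDG, (N1) and (N2), a zero $z$ of $F$ makes $u_z$ an eigenfunction of $A(R)$ with eigenvalue $-z$. In the HDG case, the element part of $u_z$ is nonzero by Step 1 above, because $\hat u_z(0)=1$.

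\subsection{Preliminaries}

For $x\ge0$, define $a(x)\ge0$ by $\cosh a(x)=1+2x$. Then $a(x)\le2\sqrt x$. We use two classical formulas \cite{Sz2}:
\begin{equation}\label{leg}
L_j(x)=\sum_{i=0}^j\binom ji\binom{j+i}ix^i=\sum_{m=0}^jp_{jm}\,e^{(j-2m)a(x)},\qquad p_{jm}\ge0,\quad\sum_mp_{jm}=1 .
\end{equation}
The second one gives $L_j(x)\le e^{ja(x)}$. Hence every polynomial $p$ of degree $k$ satisfies
\begin{equation}\label{ext}
|p(x)|\le(k+1)e^{2k\sqrt x}\|p\|_I\qquad(x\ge0).
\end{equation}

Let $r_+:=k^{-2}(1+x)\sum_{j<k}(2j+1)L_j$, and let $r_-$ be its reflection in $I$. These polynomials have degree $k$. Each equals $1$ at one end of $I$ and $0$ at the other, and by \eqref{inv},
\begin{equation}\label{r}
\|r_\pm\|_I\le k^{-1},\qquad \|r_\pm'\|_I\lesssim k .
\end{equation}
By \eqref{G}, $\hat\varphi(0)=(G\varphi,r_+)_I+(\varphi,r_+')_I$, and similarly at any other node. So at the ends of any cell $J$,
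\begin{equation}\label{trace}
|\varphi|+|\hat\varphi|\lesssim k^{-1}\|G\varphi\|_J+k\|\varphi\|_J\lesssim k^{-1}\Xi\,\tn{\varphi}_J,\qquad \Xi:=1+k^2/|\kappa| .
\end{equation}

For $\kappa>0$, write $e^{\kappa x}=\sum_j\beta_jL_j(x)$. The series converges for all real $x$, and $\beta_j>0$ by Rodrigues' formula. Put $E:=\sum_{j>k}\beta_j$.

\begin{lemma}\label{lem:tail}
For every integer $1\le i\le k$ and every $0\le x\le1$,
\[
E\le\Big(\frac{e\,i\kappa}{k^2}\Big)^i,\qquad \sum_{j>k}\beta_jL_j(x)\le E^{1/2}e^{4\kappa x}.
\]
\end{lemma}

\begin{proof}
For $y\ge0$, the first formula in \eqref{leg} shows that $L_j(y)$ increases with $j$ and that $L_k(y)\ge(k/i)^{2i}y^i$. Thus $E\le e^{\kappa y}/L_k(y)$, and the choice $y=i/\kappa$ gives the first bound.

Now let $y=4x+4x^2\le8x$, so that $a(y)=2a(x)$. Jensen's inequality in the second formula of \eqref{leg} gives $L_j(x)^2\le L_j(y)$. By the Cauchy--Schwarz inequality, the sum is at most $E^{1/2}e^{\kappa y/2}$.
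\end{proof}

\subsection{Energy argument}

Let $\Pi$ be the $L^2$-projection onto piecewise polynomials of degree $k$.

\begin{lemma}\label{lem:energy}
Let $z=\kappa^2$, with $|\arg\kappa|<\pi/8$ and $1\le|\kappa|\le k^2$. Then
\begin{equation}\label{en1}
\tn{u_z}\lesssim k\,\Xi .
\end{equation}
If $\kappa$ is real, set $u^*(x):=\sinh(\kappa(x+N))/\sinh(\kappa N)$ and $q^*:=(u^*)'$. Then
\begin{equation}\label{en2}
\|Gu_z-\Pi q^*\|_I\lesssim k\,\Xi E,\qquad |1-\hat u_z(0)|\lesssim\Xi^2E .
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be a continuous piecewise polynomial with $v(-N)=0$ and $v(0)=1$. In all the methods, $v-u_z$ is a test function and
\begin{equation}\label{res}
b_z(v-u_z,\varphi)=(v',G\varphi)+z(v,\varphi)-[v'\hat\varphi].
\end{equation}
The parameters $\alpha$ and $\gamma$ do not appear on the right side.

{\bf Step 1 (upper bound):} Take $v=r_+$ on $I$ and $v=0$ elsewhere. By \eqref{r}, $\tn{v}\lesssim k$ and $|v'(0)|\lesssim k^2$. By \eqref{trace}, the right side of \eqref{res} is $\lesssim k\,\Xi\tn{\varphi}$. Now \eqref{coer} gives \eqref{en1}.

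{\bf Step 2 (comparison function):} Let $\kappa$ be real, and let $J_i:=(-i-1,-i)$ for $0\le i<N$. On $J_i$, the function $u^*$ is a combination of $e^{\kappa(x+i)}$ and $e^{-\kappa(x+i+1)}$ with coefficients $\lesssim e^{-\kappa i}$. These two exponentials have Legendre coefficients $\beta_j$ and $(-1)^j\beta_j$. With $E_i:=e^{-\kappa i}E$, it follows that
\[
|u^*-\Pi u^*|\lesssim E_i,\qquad |q^*-\Pi q^*|\lesssim\kappa E_i\qquad\text{at the ends of }J_i .
\]
Let $\epsilon_\pm$ be the values of $u^*-\Pi u^*$ at those ends, and define $v:=\Pi u^*+\epsilon_+r_++\epsilon_-r_-$ on $J_i$. This function is continuous and agrees with $u^*$ at the nodes. Integration by parts gives $\Pi q^*=(\Pi u^*)'+\epsilon_+\delta_+-\epsilon_-\delta_-$. Using \eqref{r} and $\kappa\le k^2$, we obtain
\begin{equation}\label{cmp}
\|v'-\Pi q^*\|_{J_i}+\kappa\|v-\Pi u^*\|_{J_i}\lesssim kE_i,\qquad |v'-q^*|\lesssim k^2E_i\ \text{ at the ends of }J_i .
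\end{equation}

{\bf Step 3 (consistency):} Since $(q^*)'=zu^*$, formula \eqref{G} and integration by parts on each cell give
\[
(\Pi q^*,G\varphi)+z(\Pi u^*,\varphi)-[q^*\hat\varphi]=\sum_{\text{cells}}\sum_{\text{ends}}n\,(\Pi q^*-q^*)(\hat\varphi-\varphi).
\]
The right side of \eqref{res} equals this expression plus
\[
(v'-\Pi q^*,G\varphi)+z(v-\Pi u^*,\varphi)-[(v'-q^*)\hat\varphi].
\]
By \eqref{trace}, \eqref{cmp} and $\sum_iE_i^2\lesssim E^2$, the total is $\lesssim k\,\Xi E\tn{\varphi}$. Therefore $\tn{v-u_z}\lesssim k\,\Xi E$. The first bound in \eqref{en2} now follows from \eqref{cmp}, and the second from \eqref{trace}.
\end{proof}

Let $\Sigma:=\{\omega\ne0:|\arg\omega|<\pi/8\}$ and $\omega_0:=e^{-11}$. Given $R_0\in(0,1]$, we use the scaling
\begin{equation}\label{scal}
\nu:=k\sqrt{R_0},\qquad \kappa:=\omega k^2/\nu,\qquad z=\kappa^2,\qquad \omega\in\Sigma .
\end{equation}
Then $\kappa R_0=\omega\nu$, $\Xi=1+\nu/|\omega|$ and $|\kappa|\ge|\omega|\nu$.

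\begin{lemma}\label{lem:asym}
Let $\nu\to\infty$. The following hold uniformly in $k$, $R_0$, $N$, $\alpha$ and $R\in[0,R_0]$.
\begin{itemize}
\item[(a)] On each compact subset of $\Sigma$, $|F(z)|\le e^{3\nu}$ for large $\nu$.
\item[(b)] For each real $\omega\in(0,\omega_0]$, we have $F(z)=e^{\kappa R}(1+o(1))$ and $|1-\hat u_z(0)|=O(e^{-9\nu})$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{lem:energy} applies once $\nu$ is large. By \eqref{ext} and \eqref{en1},
\[
|F(z)-1|\lesssim R_0\,ke^{2\nu}\,k\,\Xi=\nu^2\,\Xi\,e^{2\nu},
\]
which gives (a). For (b), take $i=\lfloor\nu\rfloor\le k$ in Lemma \ref{lem:tail}. This yields $E\le(e\omega)^{\lfloor\nu\rfloor}\lesssim e^{-10\nu}$. Next,
\[
F(z)-u^*(R)=\int_0^R(Gu_z-\Pi q^*)\,dx+\int_0^R(\Pi q^*-q^*)\,dx .
\]
By \eqref{ext} and \eqref{en2}, the first integral is $\lesssim\nu^2\Xi e^{2\nu}E$. The Legendre coefficients of $q^*$ on $I$ are $\lesssim\kappa\beta_j$. So by Lemma \ref{lem:tail}, the second integral is $\lesssim\omega\nu E^{1/2}e^{4\omega\nu}$. Both tend to zero, and $u^*(R)=e^{\kappa R}(1+O(e^{-2\kappa}))$. The bound on $1-\hat u_z(0)$ follows from \eqref{en2}.
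\end{proof}

\subsection{Eigenvalues in the left half-plane}

\begin{lemma}\label{lem:zeros}
Let $F_m$ be holomorphic in $\Sigma$, and let $\nu_m\to\infty$. Assume that on each compact subset of $\Sigma$ we have $|F_m|\le e^{6\nu_m}$ for large $m$. Assume also that
\[
\nu_m^{-1}\log|F_m(\omega)|\to c_0+c_1\omega,\qquad c_1>0,
\]
for all $\omega$ in a set $W\subset(0,\infty)$ with an accumulation point in $(0,\infty)$. Then some compact subset of $\Sigma$ contains a zero of $F_m$ for infinitely many $m$.
\end{lemma}

\begin{proof}
Suppose not. On each relatively compact subdomain, the functions $H_m:=\nu_m^{-1}\log|F_m|$ are then harmonic and bounded above by $6$ for large $m$. They converge at the points of $W$. By Harnack's inequality, a subsequence converges locally uniformly to a harmonic function $H\le6$ on $\Sigma$. The restriction of $H$ to $(0,\infty)$ is real analytic and equals $c_0+c_1\omega$ on $W$. It therefore equals $c_0+c_1\omega$ on all of $(0,\infty)$, which contradicts $H\le6$.
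\end{proof}

\begin{proposition}\label{prop:1d}
For HDG, {\rm(N1)} and {\rm(N2)} there are constants $C_*,M_*>0$ with the following property. If $R\le1$ and $k^2R\ge C_*$, then for all $N\ge2$ and $\alpha>0$ the operator $A(R)$ has an eigenvalue $-z$ with
\[
|\arg z|<\pi/4,\qquad M_*^{-1}k^2/R\le|z|\le M_*k^2/R .
\]
\end{proposition}

\begin{proof}
Use \eqref{scal} with $R_0=R$, so that $z=\omega^2k^2/R$. If the statement fails, there are parameters $(k_m,R_m,N_m,\alpha_m)$ with $\nu_m\ge m$ such that $F_m(\omega):=F(z)$ has no zero in $\Sigma\cap\{1/m\le|\omega|\le m\}$. By Lemma \ref{lem:asym}, the hypotheses of Lemma \ref{lem:zeros} hold with $W=(0,\omega_0]$, $c_0=0$ and $c_1=1$. This is a contradiction.
\end{proof}

\subsection{Conclusion of the proofs of Theorem \ref{th:main} and Corollary \ref{cor:elas}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part (i) follows from Proposition \ref{prop:1d} with $R=C_*k^{-2}$ and Lemma \ref{lem:tensor}. For (ii), both $-z$ and $-\bar z$ are eigenvalues of $A(R)$. Hence $-2h^{-2}\Re z$ is an eigenvalue of $\mathbb A_h$, and $\Re z\ge|z|/\sqrt2$.

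For (iii), let $\psi_N\neq0$ be a real null vector of the adjoint of $\mathbb A_{h_N}$, extended by zero to $\Omega$. The scheme at $h=h_N$ is solvable only if $(f,\psi_N)=0$. Consider the Banach space of entire functions
\[
u=\sum_{i,j\ge1}u_{ij}\sin(i\pi x_1)\sin(j\pi x_2),\qquad \sum_{i,j}|u_{ij}|e^{i^2+j^2}<\infty .
\]
The sine functions are complete in $L^2(\Omega)$, so each condition $(\Delta u,\psi_N)=0$ defines a proper closed subspace. By Baire's theorem, some $u$ lies in none of them. We take $f=-\Delta u$.

For fixed $N$, the determinant of $\mathbb A_h$ is a rational function of $h$ that does not vanish at $h=1/N$. Thus $u_h$ exists for all $h\ne h_N$ close to $h_N$. If $u_h$ were bounded along a sequence $h\to h_N$, a subsequence of its coefficient vectors would converge to a solution at $h_N$. There is none, so $\|u_h\|_{\Omega_h}\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:elas}]
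Let $(\bq_h,u_h,\hat u_h)$ be a nonzero solution of the homogeneous system \eqref{hdg} with parameter $\tau/\mu$, given by Theorem \ref{th:main}(i). Extend it independently of $x_3$, and give $\bq_h$ a zero third component. Put $\bu_h=u_h\be_3$. Let $\hat\bu_h=\hat u_h\be_3$ on the faces parallel to $\be_3$, and $\hat\bu_h=\bu_h$ on the others. Then $\underline{\boldsymbol G}_h=\be_3\otimes\bq_h$ is trace free, and
\[
\bsig_h=\mu(\be_3\otimes\bq_h+\bq_h\otimes\be_3),\qquad \brho_h=\tfrac12(\be_3\otimes\bq_h-\bq_h\otimes\be_3)
\]
satisfy the first line of \eqref{hdge} for every $\lambda$.

The flux $\hat\bsig_h\bn$ equals $\mu(\hat\bq_h\cdot\bn)\be_3$ on the faces parallel to $\be_3$, and $\pm\mu\bq_h$ on the others. So it is single valued. The third component of the equilibrium equation is \eqref{hdgb}. The first two components follow by integrating in $x_3$, since $\bq_h$ does not depend on $x_3$. The boundary equation is \eqref{hdgd} multiplied by $\be_3$. We have thus found a nonzero solution of the homogeneous system \eqref{hdge}.
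\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th:sbm}}

Part (i) follows from Proposition \ref{prop:1d} and Lemma \ref{lem:tensor}. For (N3) the test function is also extrapolated, and we need one more ingredient.

\begin{lemma}\label{lem:growth}
Let $\Lambda_k=\sum_{j\le k}c_jL_j$, for a sequence of degrees $k\to\infty$. Assume that $\|\Lambda_k\|_I\le k^C$ and $|c_k|+|c_{k-2}|\ge k^{-C}$. Then $k^{-1}\log|\Lambda_k(x)|\to a(x)$ in measure on compact subintervals of $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $1+2x=(\zeta+\zeta^{-1})/2$ and $Q(\zeta):=\zeta^k\Lambda_k(x)$. This is a polynomial in $\zeta$, and $|Q|\le\max_I|\Lambda_k|\le k^{C'}$ in the unit disc. Its Taylor coefficients of orders $0$, $1$ and $2$ are one half of the three highest Chebyshev coefficients of $\Lambda_k$. Those three coefficients determine $c_k$ and $c_{k-2}$, and bound them up to a factor $O(k)$. By Cauchy's estimates, $\max_{|\zeta|=1/2}|Q|\ge k^{-C'}$, after increasing $C'$.

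We now use Cartan's minimum modulus theorem \cite[Lecture 11]{Le} in the following form. Let $Q$ be holomorphic in the unit disc, with $|Q|\le1$ and $\max_{|\zeta|\le1/2}|Q|\ge\varepsilon$, where $\varepsilon\le1/2$. Given $\varrho<1$ and $\delta>0$, we have $|Q|\ge\varepsilon^{C(\varrho,\delta)}$ in $|\zeta|\le\varrho$, outside discs whose radii sum to at most $\delta$.

Applied to $k^{-C'}Q$, this shows that $k^{-1}\log|Q|\to0$ in measure on compact subintervals of $(0,1)$. Since $\Lambda_k(x)=e^{ka(x)}Q(e^{-a(x)})$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sbm}(ii)]
We fix $R_0$ and use \eqref{scal}. Powers of $k$ are now $e^{o(\nu)}$. Constants may depend on $R_0$ and, locally uniformly, on $\omega$.

{\bf Step 1 (the determinant):} Define $p_z$ and $y_z$ by $b_z(p_z,\varphi)=\varphi(0)$ and $b_z(y_z,\varphi)=d(\varphi)$ for all $\varphi$. Since $b_z$ is symmetric, $y_z(0)=d(p_z)$. For $u=\xi_1u_z+\xi_2y_z$, the form \eqref{B} equals
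\[
\big(\xi_1+d(u)\big)\ell(\varphi)+\big(\xi_2+\gamma u(R)\big)d(\varphi).
\]
Setting both brackets to zero gives a $2\times2$ system for $(\xi_1,\xi_2)$. Its determinant is
\begin{equation}\label{Ft}
\widetilde F(z)=F(z)\,\Lambda(R)+\gamma\,d(y_z)\big(1-u_z(0)\big),\qquad \Lambda(x):=1+\gamma\big(p_z(x)-p_z(0)\big),
\end{equation}
where $p_z(x)$ denotes the polynomial of the cell $I$. A nonzero solution of the system gives $u\ne0$, so a zero $z$ of $\widetilde F$ yields the eigenvalue $-z$ of $A(R)$. By \eqref{coer}, \eqref{ext} and \eqref{trace}, for $R\le R_0$ and large $k$,
\[
\|\Lambda\|_I\le k^C,\qquad |\Lambda(R)|\le k^Ce^{2\nu},\qquad |d(y_z)|\le k^Ce^{4\nu}.
\]
With Lemma \ref{lem:asym}(a) and \eqref{en1}, this gives $|\widetilde F|\le e^{6\nu}$ on compact subsets of $\Sigma$ for large $k$. For real $\omega\le\omega_0$, the last term in \eqref{Ft} tends to zero by Lemma \ref{lem:asym}(b).

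{\bf Step 2 (growth of $\Lambda$):} Let $\omega$ be real. The function $p_z$ does not depend on $R$. With $r_+$ extended by zero, the Cauchy--Schwarz inequality for $b_z$ gives
\[
p_z(0)=b_z(p_z,p_z)\ge1/b_z(r_+,r_+)\gtrsim k^{-2}.
\]
Write $p_z=\sum_jc_jL_j$ on $I$. Test its equation with $L_k-L_{k-2}$ on $I$, extended by zero. This function vanishes at both ends of $I$, and its derivative is $2(2k-1)L_{k-1}$. We obtain
\[
4(2k-1)c_k+z\Big(\frac{c_k}{2k+1}-\frac{c_{k-2}}{2k-3}\Big)=2(2k-1)\,p_z(0).
\]
Hence $|c_k|+|c_{k-2}|\ge k^{-C}$, and Lemma \ref{lem:growth} applies to $\Lambda$.

{\bf Step 3 (conclusion):} Suppose that there are $k_m\to\infty$ and $N_m$ such that $A(R)$ has no eigenvalue with negative real part for any $R\in[R_0/2,R_0]$. Let $W:=\{\omega_0(1+1/i)/2:i\ge1\}$. By Step 2 and a diagonal argument, we can choose $R_m\in[R_0/2,R_0]$ such that
\[
k_m^{-1}\log|\Lambda(R_m)|-a(R_m)\to0\qquad\text{for every }\omega\in W.
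\]
Passing to a subsequence, we may assume $R_m\to R_\infty$. By \eqref{Ft} and Lemma \ref{lem:asym}(b),
\[
\nu_m^{-1}\log|\widetilde F|\to\frac{a(R_\infty)}{\sqrt{R_0}}+\frac{R_\infty}{R_0}\,\omega\qquad(\omega\in W).
\]
Lemma \ref{lem:zeros} gives zeros of $\widetilde F$ with $\Re z>0$, a contradiction. So for large $k$ and every $N$, some $A(R)$ with $R\le R_0$ has an eigenvalue with negative real part. Lemma \ref{lem:tensor} completes the proof.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th:smooth}}

\begin{proof}
Constants may now depend on $k$. We fix a large even integer $M$ and let $h\to0$, so that $\alpha=\tau h\to0$.

{\bf Step 1 (an almost flat gap):} Let $\bx^0$ be the rightmost of the highest points of $\Gamma$. Near $\bx^0$, the domain lies below a $\mathcal C^1$ graph. The graph has zero slope at $\bx^0$ and is strictly lower to the right of it. Hence there are points $\bx^h\in\Gamma$ with $\bx^h\to\bx^0$ whose height belongs to $h(\mathbb Z+\frac12)$. Within distance $O(Mh)$ of $\bx^h$, the curve $\Gamma$ is $o(h)$-close to a horizontal line. Thus $\Omega_h$ contains a block of $(M+2)\times(M+2)$ cells whose top side lies on $\Gamma_h$. On that side, $\bar\bx-\bx=(0,h/2)+o(h)$ uniformly. We rescale so that the cells have unit size.

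{\bf Step 2 (a localized profile):} Proposition \ref{prop:1d}, with $N=M$ and $R=1/2$, gives $\varphi$ with $\|\varphi\|=1$ and $A\varphi=-z\varphi$, where $\Re z\gtrsim1$ and $|z|\lesssim1$. On each cell, the equation reads
\[
z\varphi-\varphi''=j_+(\delta_+'+\alpha\delta_+)+j_-(-\delta_-'+\alpha\delta_-).
\]
The polynomials $\delta_\pm'$ are linearly independent. So for small $\alpha$, the nodal values and numerical fluxes at the ends of a cell $J$ are $\lesssim\|\varphi\|_J$. The energy identity on $(-M,-1)$ bounds $\Re z\,\|\varphi\|^2_{(-M,-1)}$ by the product of the flux and the nodal value at $-1$. Therefore $\|\varphi\|_I\gtrsim1$.

Choose a cell $J\ne I$ with $\|\varphi\|_J^2\le1/(M-1)$. Define $\widetilde\varphi$ as $\varphi$ to the right of $J$ and as zero to its left. On $J$, let $\widetilde\varphi$ be the cubic with zero value and slope at the left end, whose value and slope at the right end are the nodal value and the numerical flux of $\varphi$. Then $\widetilde\varphi$ satisfies flux continuity and the boundary condition, and
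\[
\|(z+A)\widetilde\varphi\|\lesssim M^{-1/2}\|\widetilde\varphi\| .
\]

{\bf Step 3 (a growing solution):} Let $\chi_0\neq0$ be a $\mathcal C^1$ piecewise cubic supported in $[0,1]$, with knots $0$, $\frac12$ and $1$. Put $\chi(x_1):=\chi_0(x_1/M)$, translated to the $M$ central columns of the block. Its discrete derivatives are exact, and $\|\chi''\|\lesssim M^{-2}\|\chi\|$. The product $\psi:=\chi(x_1)\widetilde\varphi(x_2)$, with the corresponding traces and gradient, satisfies \eqref{hdga} and \eqref{hdgc} exactly. By Step 1, its residual in \eqref{hdgd} is $o(1)\|\psi\|$.

In the original variables, $u_h(t):=e^{zt/h^2}\psi$ is therefore a semidiscrete solution with data satisfying
\[
\|f\|_{\Omega_h}+h^{-3/2}\|g\|_{\Gamma_h}\lesssim h^{-2}\big(M^{-1/2}+o(1)\big)\,e^{t\Re z/h^2}\|\psi\|_{\Omega_h}.
\]
Applying \eqref{stab} to its real and imaginary parts, we find
\[
1\lesssim C_h\big(e^{-T\Re z/h^2}+M^{-1/2}+o(1)\big).
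\]
Hence $\liminf_{h\to0}C_h\gtrsim M^{1/2}$. Since $M$ is arbitrary, the theorem follows.
\end{proof}

\section{An explicit example}\label{sec:ex}

The constant $C_*$ above is not explicit. When the mesh has a single cell, a singular degree can be found by hand.

\begin{proposition}
Let $k=28$, $\Omega=(-1-R,R)^2$ and $\Omega_h=I^2$, with paths normal to the four faces. If $\tau>0$ is small enough, then \eqref{hdg} is singular for some $R\in(0,1)$.
\end{proposition}

\begin{proof}
We restrict the one-dimensional operator to functions that are even about the midpoint of $I$, so that $j_+=j_-=:j$. Since $k$ is even, $\delta_+-\delta_-=L_k'$ and $\delta_++\delta_-=L_{k+1}'$. With $U:=u+jL_k$, we have
\[
Gu=U',\qquad A(R)u=-U''-\tau jL_{k+1}' ,
\]
and the boundary condition is $U(R)=0$. This condition determines $j$, so $A(R)$ is defined and continuous for $R\ge0$. Solving the eigenvalue equation with $j=1$, we see that $-1/w$ is an eigenvalue whenever
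\[
\Phi(w):=\sum_{i\ge0}w^i\,\big(L_k+\tau wL_{k+1}'\big)^{(2i)}(R)=0 .
\]
By the crossing argument in Lemma \ref{lem:tensor} and continuity in $(R,\tau)$, it suffices to find a zero of $\Phi$ with $\Re w>0$ for $R=1$ and $\tau=0$.

Suppose that there is none. By the Hermite--Biehler theorem \cite{RS}, the even part of $\Phi$ has only real zeros as a polynomial in $w^2$. It has degree $7$, so Newton's inequality gives
\begin{equation}\label{newton}
P^{(4)}(3)^2\ge\tfrac73\,P(3)\,P^{(8)}(3),\qquad P:=P_{28}.
\end{equation}
Let $c$ be the leading coefficient of $P$. For even $m$,
\[
P^{(m)}(3)=c\,\frac{28!}{(28-m)!}\,3^{28-m}\prod_i\Big(1-\frac{\xi_i^2}9\Big),\qquad \sum_i\xi_i^2=\frac{(28-m)(27-m)}{110},
\]
where $\xi_i\in(0,1)$ are the positive zeros of $P^{(m)}$. For $0\le y\le1/9$ we have $-\frac98y\le\log(1-y)\le-y$. Consequently,
\[
\frac{P^{(4)}(3)^2}{P(3)P^{(8)}(3)}\le\frac{28\cdot27\cdot26\cdot25}{24\cdot23\cdot22\cdot21}\,
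\exp\Big(\frac{\frac98(756+380)-2\cdot552}{990}\Big)<1.93\cdot1.2<\frac73 .
\]
This contradicts \eqref{newton}.
\end{proof}

\end{document}
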